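\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Weyl}{Weyl's integration formula}
\newtheorem*{BL}{Brascamp--Lieb inequality}
\newtheorem*{LLN}{Law of large numbers}

\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\dd{\mathrm d}
\newcommand\ee{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\bx{\mathbf x}
\newcommand\UBE{B_E(S_p^n)}
\newcommand\HS[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator\E{\mathbb E}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\pv{p.v.}

\title[Inertia moments of Schatten balls]{A short proof of the asymptotic expansion of the inertia moments of Schatten balls}
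\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52A23, 60B20}
\keywords{Schatten balls; inertia moments; Brascamp--Lieb inequality}

\begin{document}

\begin{abstract}
Dadoun, Fradelizi, Gu\'edon and Zitt found the second-order behavior of the inertia moments of the $p$-Schatten ball of self-adjoint matrices for $p>3$, by means of a central limit theorem for $\beta$-ensembles. We give a short proof which works for every $p>1$. It combines an integration by parts with the Brascamp--Lieb inequality. The only limit theorem it uses is the weak convergence of the empirical eigenvalue distribution, with no rate.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\F\in\{\R,\mathbb C,\mathbb H\}$, put $\beta:=\dim_\R\F$, and let $E$ be the real vector space of self-adjoint $n\times n$ matrices over~$\F$. Its dimension is
\[
d_n:=n+\beta\,\frac{n(n-1)}2 .
\]
If $T\in E$ has eigenvalues $\lambda_1,\dots,\lambda_n$, its $p$-Schatten norm is $\sigma_p(T):=(\sum_i|\lambda_i|^p)^{1/p}$, and its Hilbert--Schmidt norm is $\HS T:=\sigma_2(T)$. For $q>0$, the $q$-inertia moment of the ball $\UBE:=\{T\in E:\sigma_p(T)\le1\}$ is
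\[
I_q(\UBE):=\frac{(\E\HS T^q)^{1/q}}{|\UBE|^{1/d_n}},
\]
where $T$ is uniform in the ball and $|\cdot|$ is the volume. We are interested in how this quantity depends on~$q$ when $n$ is large.

\subsection{The variance conjecture and earlier work.}

The ratio $I_4/I_2$ measures the relative variance of $\HS T^2$, which is the object of the variance (or thin-shell) conjecture. That conjecture has been proved by Klartag and Lehec~\cite{KL}; see~\cite{CK} for the sharp constant. Such general bounds do not identify the limiting variance for a given family of bodies, and we do not use them.

For Schatten balls, the expansion of $I_q/I_2$ is the main result of Dadoun, Fradelizi, Gu\'edon and Zitt \cite[Theorem~1.2]{DFGZ}. They assume $p>3$ and adapt the central limit theorem of Bekerman, Lebl\'e and Serfaty~\cite{BLS} to the potential~$|x|^p$. The decisive input is an exponential moment estimate for the anisotropy term, extracted from the proof of \cite[Proposition~5.4]{BLS}. Dworaczek Guera, Memin and Pain~\cite{DMP} later proved an optimal local law and deduced a central limit theorem, with convergence of moments, for all $p\ge2$. This gives a second route to the expansion.

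\subsection{Results.}

We give a direct proof of the following statement. It contains \cite[Theorem~1.2]{DFGZ}, and the range $1<p<2$ appears to be new.

\begin{theorem}[Expansion of the $q$-inertia moment]\label{thm:main}
Let $p\in(1,\infty)$ and $q>0$. As $n\to\infty$,
\[
\frac{I_q(\UBE)}{I_2(\UBE)}=1+\frac{(q-2)(p-2)^2}{16p^2\,d_n}+o\Bigl(\frac1{d_n}\Bigr).
\]
\end{theorem}

The consequence drawn in \cite[Corollary~1.3]{DFGZ} extends to the same range.

\begin{corollary}[Variance inequality]
Let $p\in(1,\infty)$, let $T$ be uniform in $\UBE$, and let $\Sigma$ be its covariance matrix. Then $\Var(\HS T^2)\le\frac12\|\Sigma\|\tr\Sigma$ for all large~$n$.
\end{corollary}

\noindent
To see this, take $q=4$: the ratio $d_n\Var(\HS T^2)/(\tr\Sigma)^2$ tends to $(p-2)^2/(2p^2)$, which is less than $\frac12$ for $p>1$, and $\tr\Sigma\le d_n\|\Sigma\|$.

\subsection{Strategy of proof.}

After a classical reduction, the task is to compute the limiting variance of $F:=\sum_ix_i^2$ in a $\beta$-ensemble whose empirical measure $L_n$ converges to a known measure~$\mu_p$. Integration by parts provides random variables $D_\psi$ whose covariance with $F$ is explicit, so it suffices to make $\Var(F-D_\psi)$ small. The obstacle is the anisotropy term in $D_\psi$, which is $n$ times a quadratic form in $L_n-\mu_p$. Bounding its size, as in \cite{DFGZ,DMP}, requires good rates of convergence for~$L_n$.

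We differentiate this term instead. Its partial derivatives are linear in $L_n-\mu_p$ and carry no factor~$n$, so they tend to zero by the law of large numbers alone. This is enough because of the Poincar\'e-type inequality
\[
\Var G\le C\,\bigl(\E|\partial_1G|^3\bigr)^{2/3}\qquad\text{for symmetric }G,
\]
which we prove in Proposition~\ref{pro:poincare}. The same inequality bounds the fourth central moment of~$F$, and this handles all values of~$q$. No central limit theorem, energy estimate, local law or exponential tail bound is needed.

Several ingredients are borrowed. The integration by parts is the loop equation of Johansson~\cite{Joh}. The operator $\Xi$ below is, up to sign, the master operator of \cite{BFG,BLS}, and the function $\psi_p$ of Section~\ref{sec:master} is, up to normalization, the one in~\cite{DFGZ}. Writing a linear statistic as a divergence plus a remainder underlies the Stein approach of \cite{LLW,AHMP}. The convexity contributed by the logarithmic interaction was exploited by Bourgade, Erd\H os and Yau~\cite{BEY}. Closest in method is the work of Boursier~\cite{Bou} on the circular Riesz gas, where the variance of the remainder is bounded using the Brascamp--Lieb inequality, rigidity estimates and a comparison principle. What we add is Proposition~\ref{pro:poincare}, and the observation that it removes the need for any rate of convergence.

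\subsection{Organization of the paper.}

Section~\ref{sec:reduction} passes from the ball to the $\beta$-ensemble. Section~\ref{sec:bounds} contains the moment and variance bounds, and Section~\ref{sec:asymptotics} proves Theorem~\ref{thm:main}. A deterministic lemma on the master equation is left to Section~\ref{sec:master}. Throughout, $p\in(1,\infty)$ is fixed and $C$ denotes constants depending only on $p$ and~$\beta$.

\section{Reduction to integrals over \texorpdfstring{$\R^n$}{Rn}}\label{sec:reduction}

Let $V(x):=\gamma_p|x|^p$, where $\gamma_p:=\int_0^1t^{p-1}(1-t^2)^{-1/2}\,\dd t$, and let $\PP_n$ be the probability measure on $\R^n$ with density
\[
\rho_n(\bx):=\frac1{Z_n}\prod_{i<j}|x_i-x_j|^\beta\;\ee^{-\beta n\sum_iV(x_i)}.
\]
Functions of $\bx=(x_1,\dots,x_n)$ are viewed as random variables under $\PP_n$, and $\|\cdot\|_r$ is the norm of $L^r(\PP_n)$. The coordinates are exchangeable. We write
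\[
L_n:=\frac1n\sum_{i=1}^n\delta_{x_i},\qquad F:=\sum_{i=1}^nx_i^2,\qquad h_r(x):=|x|^r,\qquad\langle\nu,g\rangle:=\int g\,\dd\nu .
\]
The link with matrices is given by \cite[Proposition~4.1.1]{AGZ}.

\begin{Weyl}
If a random element of $E$ has a density which is a symmetric function $g$ of its eigenvalues, then these eigenvalues, in uniformly random order, have a density proportional to $g(\bx)\prod_{i<j}|x_i-x_j|^\beta$.
\end{Weyl}

The next computation is standard \cite{SR,KMP,GP,DFGZ}.

\begin{lemma}[Radial integration]\label{lem:radial}
The variable $\beta\gamma_pn^2\langle L_n,h_p\rangle$ has the Gamma distribution with shape $d_n/p$ and scale~$1$. Moreover, for every $q>0$,
\begin{equation}\label{eq:radial}
\frac{I_q(\UBE)}{I_2(\UBE)}=\Bigl(1-\frac{q-2}{2p\,d_n}+O(d_n^{-2})\Bigr)\frac{(\E F^{q/2})^{1/q}}{(\E F)^{1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau:=\beta\gamma_pn$. Rescaling $\bx$ gives $\E\exp(-t\tau\sum_i|x_i|^p)=(1+t)^{-d_n/p}$ for $t\ge0$, which is the first claim. Next, write $\ee^{-u}=\int_u^\infty\ee^{-y}\,\dd y$. By Fubini's theorem and homogeneity,
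\[
\int_E\HS T^q\,\ee^{-\tau\sigma_p(T)^p}\,\dd T=\tau^{-\frac{d_n+q}p}\,\Gamma\Bigl(1+\frac{d_n+q}p\Bigr)\int_{\UBE}\HS T^q\,\dd T .
\]
Divide by the same identity for $q=0$ and apply Weyl's formula. For $T$ uniform in the ball, we get
\[
\E F^{q/2}=\tau^{-q/p}\,\frac{\Gamma(1+(d_n+q)/p)}{\Gamma(1+d_n/p)}\,\E\HS T^q .
\]
By Stirling's formula, the $q$-th root of the Gamma quotient is
$(d_n/p)^{1/p}\bigl(1+\frac{p+q}{2pd_n}+O(d_n^{-2})\bigr)$. Comparing with $q=2$ gives~\eqref{eq:radial}.
\end{proof}

\section{Moment and variance bounds}\label{sec:bounds}

For a $\mathcal C^1$ function $\psi$, let $\psi[x,y]:=\frac{\psi(x)-\psi(y)}{x-y}$, with $\psi[x,x]:=\psi'(x)$. For a polynomial $\psi$, define
\[
D_\psi:=\sum_iV'(x_i)\psi(x_i)-\frac1n\sum_{i<j}\psi[x_i,x_j]-\frac1{\beta n}\sum_i\psi'(x_i).
\]
If $G$ is a symmetric polynomial on $\R^n$, then almost everywhere
\[
\sum_i\partial_i\bigl(\psi(x_i)\,G\rho_n\bigr)=\Bigl(\sum_i\psi(x_i)\,\partial_iG-\beta n\,GD_\psi\Bigr)\rho_n .
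\]
The left-hand side has integral zero, because $\rho_n$ is locally Lipschitz and decays, together with its gradient, faster than any power. This gives the loop equation
\begin{equation}\label{eq:loop}
\E[GD_\psi]=\frac1\beta\E[\psi(x_1)\,\partial_1G].
\end{equation}
In particular, $\E D_\psi=0$.

\begin{lemma}[Moment bounds]\label{lem:moments}
For every $r\ge1$ and $s>0$, the norms $\|x_1\|_r$, $\|\langle L_n,h_s\rangle\|_r$ and $\|\langle L_n,h_p\rangle^{-1}\|_r$ are $O(1)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $k\ge2$ be even and $\psi(x):=x^{k+1}$. Since $\psi[x,y]\le(k+1)(x^k+y^k)$, the identity $\E D_\psi=0$ yields
\[
np\gamma_p\E|x_1|^{p+k}\le(k+1)\Bigl(n-1+\frac1\beta\Bigr)\E x_1^k\le n(k+1)\,\|x_1\|_{p+k}^k .
\]
Hence $\|x_1\|_{p+k}^p\le(k+1)/(p\gamma_p)$, which proves the first bound. The second follows by the triangle inequality. Finally, when $d_n/p>r$, Lemma~\ref{lem:radial} gives
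\[
\E\langle L_n,h_p\rangle^{-r}=(\beta\gamma_pn^2)^r\,\frac{\Gamma(d_n/p-r)}{\Gamma(d_n/p)}\xrightarrow[n\to\infty]{}(2p\gamma_p)^r.\qedhere
\]
\end{proof}

We now recall \cite[Theorem~4.1]{BrL}; see \cite{BoL} for the version on a convex set.

\begin{BL}
Let $\nu$ be a probability measure with density $\ee^{-U}$ on an open convex subset of $\R^n$, where $U$ is $\mathcal C^2$ with positive definite Hessian $U''$. Then every $\mathcal C^1$ function $G\in L^2(\nu)$ satisfies
$\Var_\nu G\le\int\langle(U'')^{-1}\nabla G,\nabla G\rangle\,\dd\nu$.
\end{BL}

Unless $p=2$, the second derivative of $V$ degenerates at zero or at infinity. The interaction makes up for this, by letting each particle share the convexity felt by the others.

\begin{proposition}[Variance of symmetric functions]\label{pro:poincare}
There are $C$ and $n_0$, depending only on $p$ and $\beta$, such that for $n\ge n_0$ and every symmetric $\mathcal C^1$ function $G\colon\R^n\to\R$ with polynomially bounded gradient,
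\[
\Var G\le C\,\|\partial_1G\|_3^2 .
\]
\end{proposition}

\begin{proof}
Set
\[
a(x):=\frac1{1+x^2},\qquad w(x):=\frac{|x|^p}{1+|x|^{p+2}},\qquad\kappa:=\frac14\min\{1,\,p(p-1)\gamma_p\}.
\]
We have $w\le2a$ and $w(x)\le|x|^{p-2}$, so $\kappa w\le a/2$ and $\kappa w\le V''$. Also, $(x-y)^{-2}\ge a(x)a(y)$ by the Cauchy--Schwarz inequality.

Suppose first that $p\ge2$. On the convex set $\Omega:=\{x_1<\dots<x_n\}$, the function $U:=-\log(n!\,\rho_n)$ is $\mathcal C^2$. Using $n\ge\sum_ia(x_i)$, we find for all $v\in\R^n$ that
\begin{align*}
\frac1\beta\langle U''v,v\rangle
&=n\sum_jV''(x_j)\,v_j^2+\frac12\sum_{i\ne j}\frac{(v_i-v_j)^2}{(x_i-x_j)^2}\\
&\ge\kappa\sum_{i,j}a(x_i)\,w(x_j)\bigl(v_j^2+(v_i-v_j)^2\bigr)
\;\ge\;\frac{\kappa n}2\,\langle L_n,w\rangle\sum_ia(x_i)\,v_i^2 .
\end{align*}
Here $\langle L_n,w\rangle>0$ on $\Omega$ as soon as $n\ge2$. Conditioning $\PP_n$ on $\Omega$ does not change the law of a symmetric function. The Brascamp--Lieb inequality and exchangeability therefore give
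\begin{equation}\label{eq:weighted}
\Var G\le\frac2{\beta\kappa n}\E\frac{\sum_i(1+x_i^2)(\partial_iG)^2}{\langle L_n,w\rangle}
=\frac2{\beta\kappa}\E\biggl[\frac{1+x_1^2}{\langle L_n,w\rangle}\,(\partial_1G)^2\biggr].
\end{equation}
If $p<2$, apply this argument to the smooth potential $V_\eta(x):=\gamma_p(x^2+\eta)^{p/2}$ with $0<\eta<1$, which satisfies
\[
V_\eta''(x)\ge p(p-1)\gamma_p\,(x^2+\eta)^{p/2-1}\ge p(p-1)\gamma_p\,a(x)\ge\kappa w(x).
\]
As $\eta\downarrow0$, the unnormalized densities increase to $Z_n\rho_n$, and we obtain \eqref{eq:weighted} again.

It remains to bound the weight in~\eqref{eq:weighted}. Since $h_p^2=w\cdot(h_p+h_{2p+2})$, the Cauchy--Schwarz inequality for $L_n$ shows that
\[
\frac{1+x_1^2}{\langle L_n,w\rangle}\le\frac{(1+x_1^2)\,\langle L_n,h_p+h_{2p+2}\rangle}{\langle L_n,h_p\rangle^2}.
\]
By Lemma~\ref{lem:moments}, the right-hand side is bounded in $L^3$ for large~$n$. H\"older's inequality with exponents $3$ and $3/2$, applied in~\eqref{eq:weighted}, completes the proof.
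\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

\subsection{The equilibrium measure}

The Ullman distribution $\mu_p$ is the probability measure on $[-1,1]$ with density
\[
f_p(x):=\frac p\pi\int_{|x|}^1\frac{s^{p-1}}{\sqrt{s^2-x^2}}\,\dd s .
\]
It is the mixture of the arcsine laws on $[-s,s]$ with weight $ps^{p-1}\,\dd s$, so
\begin{equation}\label{eq:m2}
\langle\mu_p,h_2\rangle=\int_0^1\frac{s^2}2\,ps^{p-1}\,\dd s=\frac p{2(p+2)} .
\end{equation}
By \cite[Theorem~IV.5.1]{ST}, $\mu_p$ is the equilibrium measure of $V$, that is, the unique probability measure $\nu$ minimizing $2\langle\nu,V\rangle-\iint\log|x-y|\,\nu(\dd x)\nu(\dd y)$, and
\begin{equation}\label{eq:EL}
V(x)-\int\log|x-y|\,\mu_p(\dd y)\quad\text{is constant on }[-1,1].
\end{equation}
The following is thus a special case of \cite[Theorem~2.6.1]{AGZ}.

\begin{LLN}
For every bounded continuous $g\colon\R\to\R$, the variable $\langle L_n,g\rangle$ converges in probability to $\langle\mu_p,g\rangle$.
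\end{LLN}

For $g$ continuous and polynomially bounded, and for every $r\ge1$, it follows that
\begin{equation}\label{eq:lln}
\|\langle L_n-\mu_p,g\rangle\|_r\to0,\qquad\text{and in particular}\quad\E g(x_1)\to\langle\mu_p,g\rangle .
\end{equation}
Indeed, this is clear for bounded $g$. In general, clipping $g$ at the levels $\pm A$ changes it by at most $g^2/A$, and $\|\langle L_n+\mu_p,g^2\rangle\|_r=O(1)$ by Lemma~\ref{lem:moments}.

\subsection{The limiting variance}

Define the master operator by
\[
\Xi\psi(x):=V'(x)\psi(x)-\int\psi[x,y]\,\mu_p(\dd y).
\]
If $\psi$ is an odd polynomial, then $V'\psi$ is $|x|^p$ times a polynomial. Hence $\Xi\psi$ and $D_\psi$ are $\mathcal C^1$, with polynomially bounded derivatives. The next lemma is proved in Section~\ref{sec:master}.

\begin{lemma}[Approximate solutions of the master equation]\label{lem:approx}
For every $\eps>0$ there is an odd polynomial $\psi$ such that
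\[
\sup_{|x|\le1}\bigl|2x-(\Xi\psi)'(x)\bigr|\le C\eps
\qquad\text{and}\qquad
\Bigl|\int x\psi(x)\,\mu_p(\dd x)-\frac18\Bigr|\le\eps .
\]
\end{lemma}

\begin{proposition}[Fluctuations of $F$]\label{pro:fluct}
As $n\to\infty$, we have $\|F-\E F\|_4=O(1)$ and $\Var F\to\frac1{4\beta}$.
\end{proposition}

\begin{proof}
Let $n$ be large and $\bar F:=F-\E F$. Proposition~\ref{pro:poincare} and Lemma~\ref{lem:moments} give $\Var F\le C\|x_1\|_3^2\le C$. Applied to $G=\bar F^2$, they give
\[
\|\bar F\|_4^4=(\Var F)^2+\Var(\bar F^2)\le C+C\|x_1\bar F\|_3^2\le C+C\|\bar F\|_4^2,
\]
because $\|x_1\bar F\|_3\le\|x_1\|_{12}\|\bar F\|_4$. Hence $\|\bar F\|_4\le C$.

Now fix $\eps>0$ and take $\psi$ from Lemma~\ref{lem:approx}. By the loop equation~\eqref{eq:loop},
\begin{equation}\label{eq:split}
\Var F=\frac2\beta\E[x_1\psi(x_1)]+\Cov(F,F-D_\psi).
\end{equation}
The function $K(x,y):=\partial_x\psi[x,y]$ is a polynomial, and $K(x,x)=\frac12\psi''(x)$. Differentiating the definition of $D_\psi$, we find
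\[
\partial_1(F-D_\psi)=\bigl(2x_1-(\Xi\psi)'(x_1)\bigr)+\bigl\langle L_n-\mu_p,K(x_1,\cdot)\bigr\rangle+\Bigl(\frac1\beta-\frac12\Bigr)\frac{\psi''(x_1)}n .
\]
By \eqref{eq:lln}, the $L^3$ norm of the first term converges to the norm of $2x-(\Xi\psi)'(x)$ in $L^3(\mu_p)$, which is at most $C\eps$. The second term is a fixed linear combination of products $x_1^k\int y^\ell\,(L_n-\mu_p)(\dd y)$. It tends to $0$ in $L^3$ by H\"older's inequality, Lemma~\ref{lem:moments} and~\eqref{eq:lln}. The third term is $O(1/n)$ in $L^3$. Proposition~\ref{pro:poincare} thus yields
\[
\limsup_{n\to\infty}\Var(F-D_\psi)\le C\eps^2 .
\]
Since $\Var F\le C$, the covariance in \eqref{eq:split} is at most $C\eps+o(1)$ in absolute value. By \eqref{eq:lln}, $\E[x_1\psi(x_1)]$ converges to a number within $\eps$ of $\frac18$. Therefore $\limsup_n|\Var F-\frac1{4\beta}|\le C\eps$. As $C$ does not depend on $\psi$, we may let $\eps\to0$.
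\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y:=F/\E F-1$. By \eqref{eq:m2} and \eqref{eq:lln}, $\E F\sim\frac{np}{2(p+2)}$. Thus $Y$ is bounded in every $L^r$ by Lemma~\ref{lem:moments}. Since $d_n\sim\beta n^2/2$, Proposition~\ref{pro:fluct} gives
\[
\|Y\|_4=O\Bigl(\frac1n\Bigr),\qquad\E Y^2\sim\frac{(p+2)^2}{\beta p^2n^2}\sim\frac{(p+2)^2}{2p^2\,d_n}.
\]
There is a constant $C_q$ such that, for all $y\ge-1$,
\[
\Bigl|(1+y)^{q/2}-1-\frac q2\,y-\frac{q(q-2)}8\,y^2\Bigr|\le C_q\,|y|^3(1+|y|)^{q/2}.
\]
This is Taylor's formula for $|y|\le\frac12$, and it holds term by term otherwise. At $y=Y$, the expectation of the right-hand side is at most $C_q\|Y\|_4^3\,\|(1+|Y|)^{q/2}\|_4=O(n^{-3})$. As $\E Y=0$, we obtain
\[
\frac{(\E F^{q/2})^{1/q}}{(\E F)^{1/2}}=\bigl(\E(1+Y)^{q/2}\bigr)^{1/q}=1+\frac{(q-2)(p+2)^2}{16p^2\,d_n}+o\Bigl(\frac1{d_n}\Bigr).
\]
Insert this in \eqref{eq:radial} and use $(p+2)^2-8p=(p-2)^2$.
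\end{proof}

\section{Properties of the master equation}\label{sec:master}

To prove Lemma~\ref{lem:approx}, we solve the master equation exactly on $[-1,1]$ and then approximate the solution. The substitution $s^2=t^2+(1-t^2)x^2$ in the definition of $f_p$ gives
\[
f_p(x)=\frac{\sqrt{1-x^2}}\pi\,S(x),\qquad S(x):=p\int_0^1u^{p/2-1}\,\dd t,\qquad u:=t^2+(1-t^2)x^2 .
\]
For $|x|\le1$ we have $\max(t,|x|)^2\le u\le1$, so $u^{p/2-1}$ lies between $1$ and $t^{p-2}$. Hence $S$ is continuous on $[-1,1]$, smooth away from $0$, and takes values between $p$ and $p/(p-1)$. In particular, $S\ge1$ and $f_p$ is bounded.

\begin{lemma}[The exact solution]\label{lem:exact}
The odd function $\psi_p(x):=x/S(x)$ is $\mathcal C^1$ on $[-1,1]$. Its derivative is absolutely continuous, with $\psi_p''\in L^r(-1,1)$ for some $r>1$. Moreover,
\[
\Xi\psi_p(x)=x^2-\frac12\quad\text{on }[-1,1],\qquad\int x\psi_p(x)\,\mu_p(\dd x)=\frac18 .
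\]
\end{lemma}

\begin{proof}
Let $\alpha:=\min\{p-1,\frac12\}$. For $0<|x|\le1$, differentiating under the integral sign and using $\max(t,|x|)^2\le u\le1$, we get
\[
|S'(x)|+|xS''(x)|\le C|x|\int_0^1u^{p/2-2}\,\dd t\le C|x|\int_0^1\max(t,|x|)^{\alpha-3}\,\dd t\le C|x|^{\alpha-1}.
\]
So $\psi_p'=1/S-xS'/S^2$ extends continuously to $0$, and $|\psi_p''(x)|\le C|x|^{\alpha-1}$. This proves the regularity claims, with $r=1+\alpha$.

By construction, $\psi_p(y)f_p(y)=\frac1\pi\,y\sqrt{1-y^2}$. The integral in the statement is therefore $\frac1\pi\int_{-1}^1y^2\sqrt{1-y^2}\,\dd y=\frac18$. Finally, let $0<|x|<1$. The density $f_p$ is smooth near $x$, so differentiating \eqref{eq:EL} gives $V'(x)=\pv\int\frac{\mu_p(\dd y)}{x-y}$. Consequently,
\[
\Xi\psi_p(x)=\pv\int\frac{\psi_p(y)}{x-y}\,\mu_p(\dd y)=\frac1\pi\pv\int_{-1}^1\Bigl(\frac x{x-y}-1\Bigr)\sqrt{1-y^2}\,\dd y=x^2-\frac12,
\]
by the semicircle identity $\frac1\pi\pv\int_{-1}^1\frac{\sqrt{1-y^2}}{x-y}\,\dd y=x$. The equality extends to $[-1,1]$ by continuity.
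\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Since $\psi_p''$ is odd, some odd polynomial lies within $\eps$ of it in $L^r(-1,1)$. Integrating twice, we obtain an odd polynomial $\psi$ such that $\varphi:=\psi-\psi_p$ satisfies $\varphi(0)=\varphi'(0)=0$ and $\|\varphi''\|_{L^r(-1,1)}\le\eps$. By H\"older's inequality, on $[-1,1]$,
\[
|\varphi'(x)-\varphi'(y)|\le\eps|x-y|^{1-1/r},\qquad|\varphi'(x)|\le\eps,\qquad|\varphi(x)|\le\eps|x| .
\]
The last bound and Lemma~\ref{lem:exact} give the second assertion.

For the first, note that $\Xi\varphi(x)=\Xi\psi(x)-x^2+\frac12$, so it suffices to show that $\Xi\varphi$ is $C\eps$-Lipschitz on $[-1,1]$. The term $V'\varphi$ is, because $|(V'\varphi)'|\le p^2\gamma_p\,\eps$ away from~$0$. For $x\ne y$, the mean value theorem gives
\[
\bigl|\partial_x\varphi[x,y]\bigr|=\frac{|\varphi'(x)-\varphi[x,y]|}{|x-y|}\le\eps\,|x-y|^{-1/r}.
\]
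As $r>1$ and $f_p$ is bounded, $\int|x-y|^{-1/r}\mu_p(\dd y)\le C$ uniformly in~$x$. By Fubini's theorem, $x\mapsto\int\varphi[x,y]\,\mu_p(\dd y)$ is $C\eps$-Lipschitz as well.
\end{proof}

\end{document}
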